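# A short proof of the elementwise error bound for the generalized fused lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Chatterjee bounded the error of each coordinate of the fused lasso with an arbitrary convex loss. Their proof uses an auxiliary optimization problem, four bad events and a finite-sample law of the iterated logarithm. We give a one-page proof whose only probabilistic tool is Markov's inequality for a stopped random walk. It yields the full theorem, removes both iterated logarithms, and lowers the failure probability from about $51\delta^2$ to $2\delta^2$.

## 1. The theorem and previous work

Let $\rho:\mathbb R\to\mathbb R$ be convex, with one-sided derivatives $\rho'_-$ and $\rho'_+$. We observe $y=\theta^*+\epsilon\in\mathbb R^n$. For $\lambda>0$, let $\hat\theta$ be any measurable choice of minimizer of

$$
\sum_{j=1}^n\rho(y_j-\theta_j)+\lambda\sum_{j=1}^{n-1}|\theta_j-\theta_{j+1}|, \tag{1}
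$$

and write $\Delta=\hat\theta-\theta^*$.

**Assumption A.** The $\epsilon_j$ are i.i.d. There is $\sigma>0$ such that, for every $t\in\mathbb R$, both variables $X=\rho'_\pm(\epsilon_1-t)$ satisfy
$$\mathbb E\,e^{u(X-\mathbb EX)}\le e^{\sigma^2u^2/2}\qquad\text{for all }u\in\mathbb R.$$

The error is measured through $L^\pm(t)=\mathbb E\,\rho'_\pm(\epsilon_1-t)$. For $\rho(z)=z^2/2$ and centered noise, $L^\pm(t)=-t$.

Fix an index $i$, and let $J=\{a,\dots,b\}$ be the constant piece of $\theta^*$ that contains it. Put
$$m=|J|,\qquad d=\min(i-a+1,\;b-i+1).$$

The main theorem of Zhang and Chatterjee, as stated in the arXiv version of [1], is the following.

**Theorem ZC.** *Suppose Assumption A holds. Let $0<\delta<(\log 2)/e$, let $\ell=\log(1/\delta)$, and set*

$$
B=4\sigma\left(\sqrt{\frac{\log\log(2\max(3,d))}{\max(3,d)}}+\sqrt{\frac{\ell}{d}}\right)+4\sigma^2\,\frac{\log\log(2m)+\ell}{\lambda}+\frac{2\sqrt{m\sigma^2\ell}+2\lambda}{m}.
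$$

*Then each of the events $\{L^+(\Delta_i)\le -B\}$ and $\{L^-(\Delta_i)\ge B\}$ has probability at most $\big(1+24/(\log2)^2\big)\delta^2$.*

(For $\lambda=0$ we have $B=\infty$, and there is nothing to prove.)

**Previous work.** Zhang [2] gave an earlier elementwise bound for the square loss. After [1], exact minmax formulas for the fitted values were found by Chatterjee [3] for the square loss and by Ghoshal and Chatterjee [4] for the quantile loss. Both papers derive pointwise error bounds for general signals under their respective losses. Chatterjee and Ghoshal [5] extended the formulas to convex losses on arbitrary graphs, and Zhang [6] proved elementwise bounds on the two-dimensional grid.

The minmax formulas sharpen the deterministic part of [1]. To obtain an error bound from them, one must still control the noise over all intervals containing $i$. To my knowledge, the argument of [1] remains the simplest previous proof of Theorem ZC in full.

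## 2. What is new

We prove the following stronger statement from first principles.

**Theorem 1.** *Suppose Assumption A holds. For every $x>0$, each of the events*

$$
\Big\{L^+(\Delta_i)\le-\frac{2\lambda}{m}-x\Big\}\qquad\text{and}\qquad\Big\{L^-(\Delta_i)\ge\frac{2\lambda}{m}+x\Big\}
$$

*has probability at most*

$$
2\exp\Big(-\frac1{\sigma^2}\min\Big\{\lambda x,\ \frac{dx^2}{4}\Big\}\Big).
$$

**Theorem 1 implies Theorem ZC.** Take $x=B-2\lambda/m$. Since $\ell>1$ and $\log\log(2m)\ge\log\log2>-\tfrac12$, we have $\log\log(2m)+\ell\ge\ell/2$. Hence $x\ge2\sigma^2\ell/\lambda$ and $x\ge4\sigma\sqrt{\ell/d}$. The bound in Theorem 1 is therefore at most $2e^{-2\ell}=2\delta^2$. ∎

More precisely, for every $\delta\in(0,1)$, Theorem 1 gives failure probability at most $2\delta^2$ with $B$ replaced by

$$
\frac{2\lambda}{m}+\max\Big\{\sigma\sqrt{\frac{8\ell}{d}},\ \frac{2\sigma^2\ell}{\lambda}\Big\}.
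$$

Two ingredients of the proof are known, and both are proved in full below.

* The first is to lower the fit on an interval where it is too high. This is the perturbation used in [1]. Optimality conditions from interval perturbations appear earlier in Dümbgen and Kovac [7].
* The second is the classical maximal inequality of Lundberg and Ville; see [8, 9].

The new step is to add the constant $2\lambda/m+x/2$ to every score $\rho'_+(\epsilon_j-\alpha)$. The shifted scores still have negative mean. But all the boundary cases of the perturbation now have the same consequence: a random walk started at $i$ must climb to one fixed height. No estimate over multiple scales is needed.

## 3. Proof of Theorem 1

**Lemma (Lundberg, Ville).** *Let $u,h>0$, and let $Z_1,\dots,Z_r$ be independent with $\mathbb E\,e^{uZ_j}\le1$. Then*
$$\Pr(Z_1+\dots+Z_k\ge h\text{ for some }k\le r)\le e^{-uh}.$$

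*Proof.* Let $W_0=0$. Put $W_k=W_{k-1}+Z_k$ if $W_{k-1}<h$, and $W_k=W_{k-1}$ otherwise. Since $Z_k$ is independent of $W_{k-1}$, we have $\mathbb E\,e^{uW_k}\le\mathbb E\,e^{uW_{k-1}}$, so $\mathbb E\,e^{uW_r}\le1$. The event in question is $\{W_r\ge h\}$. Apply Markov's inequality. ∎

*Proof of Theorem 1.* Set

$$
h=\min\{\lambda,\,dx/4\},\qquad u=x/\sigma^2,\qquad A=\{\alpha\in\mathbb R: L^+(\alpha)\le-2\lambda/m-x\}.
$$

The first assertion is that $\Pr(\Delta_i\in A)\le2e^{-uh}$. We may assume that $A$ is nonempty. Fix $\alpha\in A$ and define

$$
Z_j=\rho'_+(\epsilon_j-\alpha)+\frac{2\lambda}{m}+\frac x2\qquad(j\in J).
$$

**Step 1. If $\Delta_i\ge\alpha$, then $\sum_{j\in I}Z_j\ge2h$ for some interval $I$ with $i\in I\subseteq J$.**

Let $I=\{s,\dots,t\}$ be the largest interval with $i\in I\subseteq J$ on which $\Delta_j\ge\alpha$. Let $N=\mathbf 1\{s=a\}+\mathbf 1\{t=b\}$ be the number of ends it shares with $J$. Subtract $\eta\ge0$ from $\hat\theta$ on $I$, and consider the right derivative of (1) at $\eta=0$.

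* The loss contributes $\sum_{j\in I}\rho'_+(\epsilon_j-\Delta_j)$. By convexity this is at most $\sum_{j\in I}\rho'_+(\epsilon_j-\alpha)$.
* The penalty at each of the $N$ shared ends contributes at most $\lambda$.
* The penalty at each of the other $2-N$ ends contributes $-\lambda$. Indeed, $I$ is maximal and $\theta^*$ is constant on $J$, so the adjacent fitted value outside $I$ is strictly lower.

No other term changes. The derivative is nonnegative because $\hat\theta$ is a minimizer. Thus $\sum_{j\in I}\rho'_+(\epsilon_j-\alpha)\ge2\lambda(1-N)$, that is,

$$
\sum_{j\in I}Z_j\ \ge\ 2\lambda\Big(1-N+\frac{|I|}{m}\Big)+\frac{x|I|}{2}. \tag{2}
$$

Both terms on the right are nonnegative, because $N=2$ forces $|I|=m$. If $N=0$, the first term is at least $2\lambda\ge2h$. If $N\ge1$, then $|I|\ge d$, so the second is at least $dx/2\ge2h$.

**Step 2. $\Pr(\Delta_i\ge\alpha)\le2e^{-uh}$.**

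The $Z_j$ are independent, and $\mathbb EZ_j\le-x/2$ because $\alpha\in A$. By Assumption A,

$$
\mathbb E\,e^{uZ_j}\le e^{-ux/2+\sigma^2u^2/2}=1.
$$

Suppose $\Delta_i\ge\alpha$, and split the sum in Step 1 at $i$. One of the two sequences

$$
Z_i,Z_{i+1},\dots,Z_b\qquad\text{and}\qquad Z_{i-1},Z_{i-2},\dots,Z_a
$$

then has an initial partial sum that is at least $h$. By the Lemma, this has probability at most $e^{-uh}$ for each sequence.

**Step 3. Conclusion.**

Choose $\alpha_1\ge\alpha_2\ge\cdots$ in $A$ tending to $\inf A\in[-\infty,\infty)$, taking the sequence constant if the infimum is attained. The event $\{\Delta_i\in A\}$ lies in the increasing union of the events $\{\Delta_i\ge\alpha_k\}$. By Step 2, its probability is at most $2e^{-uh}$.

For the second assertion, apply the first to the data $-y$, the minimizer $-\hat\theta$ and the loss $\tilde\rho(z)=\rho(-z)$. Since $\tilde\rho'_\pm(z)=-\rho'_\mp(-z)$, Assumption A holds for the noise $-\epsilon$, and $\tilde L^+(-\Delta_i)=-L^-(\Delta_i)$. ∎

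The proof covers the first and last pieces of $\theta^*$ as written, since an end with no neighbor contributes $0\le\lambda$ in Step 1. It does not require the minimizer to be unique, or $L^\pm$ to be continuous or strictly monotone.

## 4. Comparison with the original proof

| | Proof in [1] | Proof above |
|---|---|---|
| Localization | Auxiliary problem, uniform over two boundary values | Perturb $\hat\theta$ directly |
| Bad events | Four, estimated separately | One, split at $i$ |
| Probabilistic input | Four uses of the finite-sample law of the iterated logarithm of [10], and Hoeffding's inequality | Markov's inequality for a stopped walk |
| Final calculation | Three maximizations over interval lengths, using monotonicity of $(\log\log 2t)/t$ | None |
| Iterated logarithms in the bound | Two | None |
| Failure probability | About $51\delta^2$ | $2\delta^2$ |

The law of the iterated logarithm keeps a random walk below a curved boundary. Its usual proof applies a maximal inequality like our Lemma on each of infinitely many geometric scales and sums the results. Inequality (2) shows that the fused lasso needs only one straight boundary. This is why the shorter proof also gives the better bound.

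## 5. Two by-products

Neither of the following is needed for the proof above.

**Arbitrary signals.** Let $\theta^*$ be arbitrary, and let $J$ be any fixed interval containing $i$, with $m$ and $d$ defined as before. In Section 3, redefine $\Delta_j=\hat\theta_j-\max_J\theta^*$. Then $y_j-\hat\theta_j\le\epsilon_j-\Delta_j$ on $J$, so the upper bound on the loss term in Step 1 still holds. The rest of the proof is unchanged. Hence Theorem 1 holds with $L^+(\hat\theta_i-\max_J\theta^*)$ in the first event and, by symmetry, $L^-(\hat\theta_i-\min_J\theta^*)$ in the second.

**Global risk.** Summing the elementwise bounds in [1] requires a union bound over $i$. As noted there, the resulting high-probability bound exceeds the expected-risk rate of Guntuboyina, Lieu, Chatterjee and Sen [11] by a factor of $\log n$. Integrating Theorem 1 recovers that rate in expectation, with an explicit $\lambda$.

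**Corollary 2.** *Let $\rho(z)=z^2/2$, and let the noise be i.i.d., centered and sub-Gaussian with parameter $\sigma$. If $\theta^*$ has $K$ constant pieces, of lengths $m_1,\dots,m_K$, then*

$$
\mathbb E\|\hat\theta-\theta^*\|_2^2\le64\sigma^2K\log\frac{en}{K}+\frac{16n\sigma^4}{\lambda^2}+8\lambda^2\sum_{k=1}^K\frac1{m_k}.
$$

*In particular, if all $m_k\ge cn/K$ for some $c>0$ and $\lambda=\sigma\sqrt{n/K}$, the risk is at most $\sigma^2K\big(64\log(en/K)+16+8/c\big)$.*

*Proof.* Let $V=\max\{|\Delta_i|-2\lambda/m,\,0\}$. Since $L^\pm(t)=-t$, Theorem 1 gives

$$
\Pr(V\ge x)\le4e^{-\lambda x/\sigma^2}+4e^{-dx^2/(4\sigma^2)}\qquad(x>0).
$$

Multiplying by $2x$ and integrating gives $\mathbb EV^2\le8\sigma^4/\lambda^2+16\sigma^2/d$. Therefore

$$
\mathbb E\Delta_i^2\le\frac{32\sigma^2}{d}+\frac{16\sigma^4}{\lambda^2}+\frac{8\lambda^2}{m^2}.
$$

Now sum over $i$. On the $k$th piece each value of $d$ occurs at most twice, so the values $1/d$ sum to at most $2\log(em_k)$. Finally, $\sum_k\log(em_k)\le K\log(en/K)$ by concavity. ∎

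## References

1. T. Zhang and S. Chatterjee. Element-wise estimation error of generalized Fused Lasso. *Bernoulli* 29(4) (2023), 2691–2718. arXiv:2203.04369.
2. T. Zhang. Element-wise estimation error of a total variation regularized estimator for change point detection. arXiv:1901.00914 (2019).
3. S. Chatterjee. Minmax Trend Filtering: Generalizations of Total Variation Denoising via a Local Minmax/Maxmin Formula. arXiv:2410.03041 (2024).
4. D. Ghoshal and S. Chatterjee. An Exact Pointwise Characterization for Total Variation Denoising in Quantile Regression. arXiv:2605.01237 (2026).
5. S. Chatterjee and D. Ghoshal. Pointwise Minmax Representations for Total Variation Denoising on Graphs. arXiv:2611.25287 (2026).
6. T. Zhang. Elementwise Error, Risk, and Level-Set Geometry for Two-Dimensional Total Variation Denoising. arXiv:2611.40270 (2026).
7. L. Dümbgen and A. Kovac. Extensions of smoothing via taut strings. *Electronic Journal of Statistics* 3 (2009), 41–75.
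8. J. Ville. *Étude critique de la notion de collectif.* Gauthier-Villars, Paris, 1939.
9. S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. *Probability Surveys* 17 (2020), 257–317.
10. K. Jamieson, M. Malloy, R. Nowak and S. Bubeck. lil' UCB: An optimal exploration algorithm for multi-armed bandits. *Proceedings of COLT*, PMLR 35 (2014), 423–439.
11. A. Guntuboyina, D. Lieu, S. Chatterjee and B. Sen. Adaptive risk bounds in univariate total variation denoising and trend filtering. *Annals of Statistics* 48(1) (2020), 205–229.
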